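\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[The ranks of chiral polytopes for $\PSL(3,q)$ and $\PSU(3,q)$]
{The ranks of chiral polytopes having a group $\PSL(3,q)$ or $\PSU(3,q)$ as automorphism group}
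\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all prime powers $q$ for which $\PSU(3,q)$ is the automorphism group of a chiral polytope. We also classify the chiral polytopes of rank five for $\PSL(3,q)$ and $\PSU(3,q)$, and we prove a conjecture of Leemans, Moerenhout and O'Reilly-Regueiro on $\PSL(2,q)$. This settles the remaining cases of the question of which finite simple groups are automorphism groups of chiral polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Which non-abelian finite simple groups are automorphism groups of chiral polytopes? Leemans and Liebeck~\cite{LL} proved that all of them occur in rank three, apart from $\Alt(7)$ and the groups $\PSL(2,q)$, $\PSL(3,q)$ and $\PSU(3,q)$. The last two families have no chiral polyhedra by work of Breda and Catalano~\cite{BC} (see also~\cite{LL}). Groups of small order, including $\Alt(7)$ and $\PSL(3,q)$ for $q\leq4$, are covered by the atlas~\cite{HHL}.

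Leemans, Moerenhout and O'Reilly-Regueiro~\cite{LMO} answered the question for $\PSL(2,p^d)$, except when $p^d\equiv3\pmod4$ and $d$ has two distinct prime divisors. They conjectured that polytopes of rank four exist in that case.

The closest earlier work is that of Leemans and Vandenschrick~\cite{LV}. They constructed a chiral polytope of rank four for $\PSL(3,q)$ whenever $q\geq5$, and chiral polytopes of rank five when $q$ is a prime congruent to $1$ modulo $6$. They also excluded ranks six and higher for both $\PSL(3,q)$ and $\PSU(3,q)$. They left open the other values of $q$ in rank five, and the existence of chiral polytopes for $\PSU(3,q)$ beyond a few small $q$.

We first settle rank four for the unitary groups.

\begin{theorem}\label{rank4}
Let $q=p^d>2$, with $p$ prime. The group $\PSU(3,q)$ is the automorphism group of a chiral polytope of rank four if and only if one of the following holds.
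\begin{enumerate}
\item[(a)] $q\equiv5\pmod6$ and $q\neq5$;
\item[(b)] $d$ has at least two distinct odd prime divisors;
\item[(c)] $p=2$ and $d=3^j$ with $j\geq2$.
\end{enumerate}
\end{theorem}

Next we show that the examples of~\cite{LV} are the only ones of rank five.

\begin{theorem}\label{rank5}
Let $G$ be a simple group $\PSL(3,q)$ or $\PSU(3,q)$. Then $G$ is the automorphism group of a chiral polytope of rank five if and only if $G=\PSL(3,p)$ for a prime $p\equiv1\pmod6$. In that case there are exactly three such polytopes up to isomorphism and mirror image, of types $\{3,6,6,3\}$, $\{3,6,3,3\}$ and $\{3,3,6,3\}$.
\end{theorem}

The construction for Theorem~\ref{rank4}(b) also proves the conjecture of~\cite{LMO}.

\begin{theorem}\label{psl2}
Let $p$ be an odd prime and let $d$ be odd with at least two distinct prime divisors. Then $\PSL(2,p^d)$ is the automorphism group of a chiral polytope of rank four.
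\end{theorem}

With the results quoted above, these theorems decide the opening question for every finite simple group. They also give the following.

\begin{corollary}
The set of ranks of chiral polytopes for $\PSU(3,q)$, $q>2$, is $\{4\}$ in cases (a), (b), (c), and is empty otherwise. For $\PSL(3,q)$, $q\geq5$, it is $\{4,5\}$ if $q$ is a prime congruent to $1$ modulo $6$, and $\{4\}$ otherwise.
\end{corollary}

Two steps in the proof of Theorem~\ref{rank4} are computational. For the single value $q=5$ we quote the existing computer enumeration. In case (a), a character sum estimate leaves a finite range of $q$, which we treat by direct calculation and a table. Theorem~\ref{rank5} contradicts a remark in Section~7 of the arXiv version of~\cite{LV}, which attributes polytopes of rank five to $\PSU(3,11)$. By our results that group has chiral polytopes, but only of rank four.

Section~\ref{prelim} describes triples of involutions by their traces. Section~\ref{snec} shows that the conditions of Theorem~\ref{rank4} are necessary. Section~\ref{sfive} treats case (a), and Section~\ref{ssub} treats cases (b) and (c) and Theorem~\ref{psl2}. Theorem~\ref{rank5} is proved in Section~\ref{srank5}, and Section~\ref{conclusion} lists some open problems.

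\section{Preliminaries}\label{prelim}

By~\cite{SW}, chiral polytopes of rank $r$ with group $G$ correspond to generating tuples $(\sigma_1,\dots,\sigma_{r-1})$ with three properties. The products $\sigma_i\cdots\sigma_j$ with $i<j$ are involutions; the intersection property holds; and no automorphism of $G$ maps the tuple to its \emph{mirror image} $(\sigma_1^{-1},\sigma_1^2\sigma_2,\sigma_3,\dots,\sigma_{r-1})$.

In rank four we put $a=\sigma_1\sigma_2$, $b=\sigma_2\sigma_3$ and $c=\sigma_1\sigma_2\sigma_3$, so that
\[\sigma_1=cb,\qquad\sigma_2=bca,\qquad\sigma_3=ac.\]
Any three involutions $a,b,c$ satisfy the required relations. The mirror image is $(a,cbc,c)$, and duality exchanges $a$ and $b$. With $H_1=\gen{a,\sigma_2}$ and $H_2=\gen{b,\sigma_2}$, the intersection property reads
\[\gen{\sigma_1}\cap\gen{\sigma_2}=\gen{\sigma_2}\cap\gen{\sigma_3}=1,\qquad H_1\cap H_2=\gen{\sigma_2}.\]
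The first two conditions hold when $H_1$ and $H_2$ have trivial centres.

\subsection{Subgroups of $\PGL(3,K)$}
Let $K$ be the algebraic closure of $\FF_p$. If $p\neq3$, then $\omega$ denotes a primitive third root of unity. Irreducibility always refers to $K$. An irreducible subgroup of $\PGL(3,K)$ is \emph{primitive} if it preserves no triangle; its centraliser is then trivial. We use the classification of Mitchell, Hartley and Bloom~\cite{Mit,Har,Blo}.

\begin{lemma}\label{list}
A finite primitive subgroup $H$ of $\PGL(3,K)$ is one of the following, where $q_1$ denotes a power of $p$.
\begin{enumerate}
\item $p$ is odd, $H$ preserves a conic, and $H\cong\Alt(5)$, $\PSL(2,q_1)$ or $\PGL(2,q_1)$ with $q_1>3$;
\item $p\neq3$ and $H$ is a Hessian group $3^2{:}C_4$, $3^2{:}Q_8$ or $3^2{:}\SL(2,3)$;
\item $H\cong\PSL(2,7)$ with $p\neq2,7$, or $H\cong\Alt(6)$ with $p\neq3$, or $H\cong M_{10}$ or $\Alt(7)$ with $p=5$;
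\item $H$ is conjugate to $\PSL(3,q_1)$, $\PGL(3,q_1)$, $\PSU(3,q_1)$ or $\PGU(3,q_1)$.
\end{enumerate}
\end{lemma}

The group $\PSL(2,7)$ in (3) lifts isomorphically to $\SL(3,K)$. Its elements of order $7$ have eigenvalues $\zeta,\zeta^2,\zeta^4$, with $\zeta$ of order $7$, and its other elements are conjugate to their inverses. Every other group in (2) and (3) has a subgroup $3^2$ with non-abelian preimage in $\SL(3,K)$. The preimages of the simple groups in (3) have traces in $\FF_{p^2}$. No Hessian group is generated by involutions.

\subsection{Triples of involutions}
An involution of $\PGL(3,K)$ has a unique lift of order two to $\SL(3,K)$, with which we identify it. This lift is $-1+v\otimes f$ for a vector $v$ and a linear form $f$ with $f(v)=2$.

\begin{lemma}\label{pair}
Let $\sigma\in\SL(3,K)$ and let $a=-1+v\otimes f$ be an involution. The traces of $\sigma^{\pm1}$ and $a\sigma^{\pm1}$ determine whether $\gen{a,\sigma}$ is irreducible. If it is, then $\sigma^{-1}v,v,\sigma v$ is a basis in which the entries of $a$ and $\sigma$ are fixed integer polynomials in these traces.
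\end{lemma}
\begin{proof}
The traces give $f(\sigma^{\pm1}v)$, and hence every $f(\sigma^kv)$ by Cayley--Hamilton. The group is irreducible exactly when $v$ and $f$ are both cyclic for $\sigma$, that is, when $\det(f(\sigma^{i+j}v))_{|i|,|j|\leq1}\neq0$. The last assertion follows.
\end{proof}

Write $a=-r_1$, $c=-r_2$, $b=-r_3$, with $r_i=1-v_i\otimes f_i$. We regard $\sigma_1,\sigma_2,\sigma_3$ as the matrices $cb,bca,ac$. We write $\widehat G=\gen{a,b,c}$, $\widehat H_1$, $\widehat H_2$ for the matrix groups and $G,H_1,H_2$ for their projective images. As usual for reflection groups, let $A_{ij}=f_i(v_j)$ be the Cartan matrix, and put
\begin{gather*}
x=A_{23}A_{32},\qquad y=A_{12}A_{21},\qquad z=A_{13}A_{31},\\
s=A_{12}A_{23}A_{31},\qquad t=A_{21}A_{32}A_{13},\qquad u=x+y+z-3.
\end{gather*}
All traces in $\widehat G$ are integer polynomials in $x,y,z,s,t$. A product of two involutions has eigenvalues $1,\lambda,\lambda^{-1}$, and
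\begin{gather*}
\tr\sigma_1=x-1,\qquad\tr\sigma_3=y-1,\qquad\tr ab=z-1,\\
\tau:=\tr\sigma_2=t-u,\qquad\tau':=\tr\sigma_2^{-1}=s-u.
\end{gather*}
Let $T=\tau+\tau'$ and $N=\tau\tau'$. Then $\det A=T+2$. Moreover $\tau=\tau'$ if and only if $1$ is an eigenvalue of $\sigma_2$; this holds whenever $\sigma_2\in\SO(3,K)$. The identity $st=xyz$ says that $u$ is a root of
\[P(U)=U^2+(T-xy)U+N+xy(x+y-3).\]
Let $u^*=xy-T-u$ be the other root, and let $\Delta=(u-u^*)^2$. The mirror image replaces $v_3$ by $r_2v_3$, and so $z$ by $z-s-t+xy$. It therefore replaces
\[(x,y,u,\tau,\tau')\quad\text{by}\quad(x,y,u^*,\tau',\tau).\]

If $G$ is irreducible, then the $v_i$ and the $f_i$ are bases, so $\det A\neq0$. Conversely, if $\det A\neq0$, an invariant subspace is spanned by some of the $v_i$, so $G$ is irreducible provided $s\neq t$. Rescaling the $v_i$ gives \emph{rigidity}: an irreducible triple with $xy\neq0$ is determined up to conjugacy by $(x,y,u,\tau,\tau')$.

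\begin{lemma}\label{unitary}
Let $x,y\in\FF_q^*$, let $\tau\in\FF_{q^2}\setminus\FF_q$ and $\tau'=\tau^q$, and suppose that $T\neq-2$ and that $P$ has a root $u\in\FF_q$. Then $\SU(3,q)$ contains an irreducible triple with these invariants, and the following hold.
\begin{enumerate}
\item If $\Delta=0$, an automorphism of $G$ maps the triple to its mirror image.
\item If $\Delta\neq0$, then $H_1$ is irreducible, and it is primitive unless $x=N=1$. The same holds for $H_2$, with $y$ in place of $x$.
\item Suppose that $\Delta\neq0$, that $\FF_p(x,y,T,N)=\FF_q$, that $H_1$ and $H_2$ are primitive with $H_1\cap H_2=\gen{\sigma_2}$, and that $G$ is not in Lemma~\ref{list}(3). Then $G=\PSU(3,q)$ and the triple gives a chiral polytope.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $A_{12}$ and $A_{23}$ of norms $y$ and $x$, put $A_{31}=(\tau'+u)/(A_{12}A_{23})$, and complete $A$ to a Hermitian matrix with diagonal entries $2$. The $r_i$ preserve the corresponding non-degenerate form.

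(1) Inverse transposition exchanges $\tau$ and $\tau'$ and preserves $x,y,u$. Now use rigidity.

(2) Suppose that $H_1$ is reducible. It has even order, so it is not in a Singer cycle. It thus fixes a point or a line over $\FF_{q^2}$, and hence, by the polarity, a point $\gen v$.

If $v$ is isotropic, an element of $\widehat H_1$ has eigenvalues $\lambda,\lambda^{q-1},\lambda^{-q}$, the middle one on $v^\perp/\gen v$. The middle eigenvalue is $1$ as soon as one of the three is $1$. This applies to $a$ and $\sigma_1$, so $\sigma_2$ has the eigenvalue $1$. This contradicts $\tau\neq\tau'$.

So $v$ is not isotropic, and $\sigma_1v=\lambda v$ with $\lambda^{q+1}=1$. If $\lambda=1$, then $r_2$ and $r_3$ fix $v$, and $G$ is reducible. Therefore $v\in\gen{v_2,v_3}$, and $f_1(v)=0$ because $v$ is an eigenvector of $r_1$. As $\sigma_1$ acts as $\lambda^{-1}$ on $\gen{v_2,v_3}/\gen v$, we get $f_1(r_2v_3)=-f_1(\sigma_1v_3)=-\lambda^{-1}f_1(v_3)$. Taking norms, the mirror image has the same value of $z$. Thus $\Delta=0$, a contradiction.

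Now suppose that $H_1$ preserves a triangle. An element inducing a $3$-cycle has trace $0$, so $\sigma_2$ does not induce one. By transitivity, $a$ and $\sigma_2$ induce distinct transpositions. So $\sigma_1$ induces a $3$-cycle and $x=1$. Also $\sigma_2$ has eigenvalues $\mu,-\mu,-\mu^{-2}$, so $N=1$.

(3) The group $G$ is primitive and generated by involutions. It preserves no conic, as $\tau\neq\tau'$. The traces of $\widehat G$ generate $\FF_{q^2}$, so Lemma~\ref{list} gives $G=\PSU(3,q)$. An automorphism of $G$ acts on traces through an automorphism of $\FF_{q^2}$. If it gave the mirror image, it would fix $x,y,T,N$, hence all of $\FF_q$, and yet move $u$.
\end{proof}

\subsection{The relative position of $H_1$ and $H_2$}
Write $\sigma=\sigma_2=-r_3r_2r_1$. Expanding $\sigma^{\pm1}v_1$ and $\sigma^{\pm1}v_3$ gives
\begin{equation}\label{star}
\begin{aligned}
(\sigma+\sigma^{-1}+y-2)v_1&=(A_{21}A_{32}-A_{31}+A_{31}\sigma^{-1})v_3,\\
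(\sigma+\sigma^{-1}+x-2)v_3&=(A_{23}A_{12}-A_{13}+A_{13}\sigma)v_1.
\end{aligned}
\end{equation}
If $H_1$ and $H_2$ are irreducible, then $v_1=gv_3$ for a unit $g$ of $K[\sigma]$. If also $x=y$, Lemma~\ref{pair} shows that $H_1=gH_2g^{-1}$.

Suppose moreover that $\sigma$ has distinct eigenvalues $\lambda_1,\lambda_2,\lambda_3$, and let $g_i$ be the corresponding eigenvalues of $g$. Put $\nu_i=\lambda_i+\lambda_i^{-1}+x-2$ and $\delta_i=\nu_i(\lambda_{i+1}-\lambda_{i+2})$, with indices modulo $3$. By~\eqref{star}, both $\lambda_i\nu_ig_i$ and $\nu_i/g_i$ are affine functions of $\lambda_i$. Hence
\begin{equation}\label{lin}
\textstyle\sum_i\lambda_i\delta_ig_i=0,\qquad\sum_i\delta_i/g_i=0.
\end{equation}
Write $\lambda_1=\mu\zeta$, $\lambda_2=\mu\zeta^{-1}$ and $\rho=\zeta g_1/g_2$. Eliminating $g_3$ from~\eqref{lin} gives
\begin{equation}\label{cos}
\mu\,\delta_1\delta_2(\rho+\rho^{-1})=\lambda_3\delta_3^2-\lambda_1\delta_1^2-\lambda_2\delta_2^2.
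\end{equation}

\section{Rank four for $\PSU(3,q)$: necessary conditions}\label{snec}

The group $\PSU(3,5)$ has no chiral polytope, by the computer enumerations in~\cite{HHL} and~\cite[Section 7]{LV}. The following proposition completes the proof of necessity.

\begin{proposition}
Suppose that $q>2$ and $q\not\equiv5\pmod6$. If $G=\PSU(3,q)$ has a chiral polytope of rank four, then (b) or (c) of Theorem~\ref{rank4} holds.
\end{proposition}
\begin{proof}
Assume that neither holds. We have $\widehat G=\SU(3,q)$, and we may scale the $v_i$ so that $A$ is Hermitian. Some traces lie outside $\FF_q$, so $s\notin\FF_q$. Hence $xyz=st\neq0$ and $\tau\notin\FF_q$. Lemma~\ref{unitary} applies, and $\Delta\neq0$. So $H_1$ and $H_2$ are irreducible, and they are proper by the intersection property. We claim that $H_1$ is of one of three kinds:
\begin{enumerate}
\item[(I)] imprimitive, with $x=N=1$;
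\item[(II)] $\PSL(2,7)$, with $p$ odd, $T=-1$, $N=2$ and $x\in\{1,2\}$;
\item[(III)] $\PSU(3,q_1)$, where $q$ is a proper odd power of $q_1$, with $x,T,N\in\FF_{q_1}$.
\end{enumerate}
We go through Lemma~\ref{list}.

If $p$ is odd, then $\SU(3,q)$ has trivial centre, so $\widehat H_1\cong H_1$. This excludes all groups in (2) and (3) except $\PSL(2,7)$. A group in (1) has no quotient of order $3$, so $\widehat H_1$ would lie in $\SO(3,K)$, contrary to $\tau\neq\tau'$. If $H_1\cong\PSL(2,7)$, then $\sigma_2$ has order $7$. The element $\sigma_1$ is conjugate to its inverse and $x\neq0$, so $\sigma_1$ has order $3$ or $4$. This is (II).

If $p=2$, the involutions of a Sylow $2$-subgroup of $G$ commute, which excludes $\Alt(6)$. The groups $3^2{:}Q_8$ and $3^2{:}\SL(2,3)$ are not generated by an involution and one other element. If $H_1\cong3^2{:}C_4$, then $\sigma_1$ is unipotent and $x=0$, a contradiction.

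It remains to consider (4). Unitary transvections with the same axis have the same centre, so $H_1$ does not contain $\PSL(3,q_1)$. Thus $H_1$ is $\PSU(3,q_1)$ or $\PGU(3,q_1)$, with $q_1>2$. The map $\tr h\mapsto\tr h^{-1}$ on $\SU(3,q_1)$ is both the $q_1$-th and the $q$-th power map, so $q$ is an odd power of $q_1$. Suppose that $H_1=\PGU(3,q_1)\neq\PSU(3,q_1)$. Then $3\mid q_1+1$, so $p=2$ and $d$ is odd. Lifting $H_1$ to $\SU(3,q)$ requires a cube root of an element of order $q_1+1$, so $3$ divides $[\FF_q:\FF_{q_1}]$. Then $d$ is an odd multiple of $3$ with $d\geq9$, and (b) or (c) holds. This proves the claim, which holds dually for $H_2$.

Suppose that one of the two groups is of kind (III). Since $d$ has only one odd prime divisor, $x,y,T,N$ all lie in the unique maximal subfield of odd index in $\FF_q$. So does $u$, which has degree at most two over that subfield. Then the traces of $\widehat G$ do not generate $\FF_{q^2}$, a contradiction. Comparing the values of $N$, the two groups are therefore both of kind (I) or both of kind (II).

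In case (I) we have $P(0)=0$. Passing to the mirror image if necessary, $x=y=z=1$. By rigidity the triple is conjugate to a monomial triple with $v_1=e_1-e_2$, $v_2=e_2-e_3$, $v_3=e_3-ke_1$ for some $k$. So $G$ is imprimitive, a contradiction.

In case (II), $x=y=1$ gives $\Delta=0$. By duality we may thus assume that $y=2$, so that $\sigma_3$ has order $4$. Four involutions $\tilde a$ of $H_2$ invert $\sigma_3$. Each gives a triple $(\tilde a,b,\tilde a\sigma_3)$ generating $H_2$, with the same $\sigma_2$ and $\sigma_3$. The element $\tilde a\sigma_2^{-1}$ is a product of two involutions, and its order exceeds $2$ as $\tau\neq\tau'$. So the new triple also has $x\in\{1,2\}$. These four triples are pairwise non-conjugate, since $H_2$ has trivial centraliser. But there are at most four possibilities for $(x,u)$. By rigidity, $(a,b,c)$ is conjugate to one of the four triples, and $G\cong\PSL(2,7)$, a contradiction.
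\end{proof}

\section{Rank four for $\PSU(3,q)$ with $q\equiv5\pmod6$}\label{sfive}

In this section $q\equiv5\pmod6$, so $\omega^q=\omega^2$. We give three constructions and then show that they cover every $q\geq11$.

\subsection{Three constructions}
In the first two, $x=y$ and $\sigma_2=\omega\sigma_0$, where $\sigma_0$ has eigenvalues $\zeta,\zeta^{-1},1$. Put $w=\zeta+\zeta^{-1}$, so that $\tau=\omega(1+w)$. Then~\eqref{cos} becomes
\begin{equation}\label{cos2}
\nu_1\nu_2(\rho+\rho^{-1})=(w+2)(x-3)^2-\nu_1^2-\nu_2^2,
\end{equation}
with $\nu_1+\nu_2=2x-4-w$ and $\nu_1\nu_2=w^2-3-(x-2)w+(x-2)^2$.

In both constructions the normaliser of $\gen{\sigma_2}$ in $H_2$ is dihedral, with $\gen{\sigma_2}$ of index two. If an involution $e\in H_1\cap H_2$ inverts $\sigma_2$, then $e$ and $g^{-1}eg$ both lie in this normaliser. Their product $\diag(g_1/g_2,g_2/g_1,1)$ is then a power of $\sigma_0$. Hence
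\begin{equation}\label{noinv}
\text{if $\rho\notin\gen\zeta$, no involution of $H_1\cap H_2$ inverts $\sigma_2$.}
\end{equation}

Let $\cC$ be either $\FF_q^*$ or the group of elements of norm $1$ in $\FF_{q^2}$, and write $|\cC|=2n=q\mp1$.

\begin{proposition}\label{conic}
Let $q\geq17$. Suppose that $\cC$ contains an element $\zeta$ of order $n$ such that $2-3w$ is a nonzero square and $1-w$ is a non-square in $\FF_q$. Then $\PSU(3,q)$ has a chiral polytope of type $\{3,n,3\}$.
\end{proposition}
\begin{proof}
Write $\zeta=\xi^2$ with $\xi\in\cC$, and put $m=\xi+\xi^{-1}\in\FF_q$. Take $x=y=1$ and $\tau=\omega(1+w)$. Then $T+2=1-w\neq0$, and $\Delta=m^2(2-3w)$ is a nonzero square. So Lemma~\ref{unitary} provides a triple. As $n\geq8$ and $q$ is not a square, $\FF_p(T)=\FF_q$.

By~\cite{Mac}, $\SL(2,q)$ contains elements of traces $0$ and $m$ whose product has trace $1$. Since $m^2\neq3$, they have no common eigenvector. By Dickson's list of subgroups they generate $\PSL(2,q)$ projectively. Applying Lemma~\ref{pair} to $(a,\sigma_0)$ and $(b,\sigma_0)$, we see that $H_1$ and $H_2$ are copies of $\PSL(2,q)$, each preserving a conic.

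A subgroup of $H_1$ properly containing $\gen{\sigma_2}$ either contains an involution inverting $\sigma_2$ or is a Borel subgroup. A Borel subgroup containing $\sigma_2$ determines the $q+1$ rational points of the conic: they are the images of the two eigenvectors for $\zeta^{\pm1}$. So a common Borel subgroup forces $H_1=H_2$. It therefore suffices to show that $\rho\notin\gen\zeta$. Formula~\eqref{cos2} gives
\[\rho+\rho^{-1}+2=\frac{2-3w}{1-w},\]
which is a non-square. But $\rho=\zeta^k$ would make it the square of $\xi^k+\xi^{-k}\in\FF_q$. Now apply Lemma~\ref{unitary}(3).
\end{proof}

\begin{proposition}\label{val}
Let $p\equiv5\pmod6$ be a prime such that $p\equiv\pm1\pmod5$ and $p$ is a non-square modulo $31$. Then $\PSU(3,p)$ has a chiral polytope of type $\{4,5,4\}$.
\end{proposition}
\begin{proof}
Take $x=y=2$ and $\zeta$ of order $5$, so that $w\in\FF_p$ and $w^2+w-1=0$. Then $T+2=1-w\neq0$ and $\Delta=5w+2$. The two possible values of $\Delta$ have product $-31$, which is a non-square modulo $p$. Choose $w$ so that $\Delta$ is a square.

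The group $\Alt(6)$ is generated by an involution and an element of order $4$ whose product has order $5$. Lift them to elements of orders $2$ and $4$ of $3{\cdot}\Alt(6)\leq\SL(3,\mathbb C)$. The trace of their product is not real, for otherwise the representation would be self-dual by Lemma~\ref{pair}, which also holds over $\mathbb C$. After Galois conjugation and reduction modulo $p$, this trace is $\omega(1+w)$. Lemma~\ref{pair} now gives $H_1\cong H_2\cong\Alt(6)$.

Every subgroup of $\Alt(6)$ properly containing $C_5$ contains $D_{10}$. By~\eqref{cos2}, $\rho+\rho^{-1}=3/(w+2)$. Equating this with $2$, $w$ or $-1-w$ forces $p=5$. Thus $\rho\notin\gen\zeta$, and we conclude by~\eqref{noinv} and Lemma~\ref{unitary}(3).
\end{proof}

\begin{proposition}\label{klein}
Let $p>33$ be a prime with $p\equiv5\pmod6$ and $p\equiv3,5$ or $6\pmod7$. Then $\PSU(3,p)$ has a chiral polytope of type $\{3,7,3\}$.
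\end{proposition}
\begin{proof}
Let $\zeta$ have order $7$ and put $\zeta_i=\zeta^{2^i}$. Take $x=y=1$ and $\tau=\omega(\zeta+\zeta^2+\zeta^4)$. Then $N=2$. The two choices of $\omega$ give the two roots of $T^2-T-5$, and neither has $T=-2$ or $\tau=\tau'$. We have $\Delta=2-T$, and its two values have product $-3$, a non-square. Choose $\omega$ so that $\Delta$ is a square. The group $\PSL(2,7)$ is $(2,3,7)$-generated, so Lemma~\ref{pair} gives $H_1\cong H_2\cong\PSL(2,7)$.

Suppose that $H_1\cap H_2\neq\gen{\sigma_2}$. Then $H_1\cap H_2$ contains the normaliser $7{:}3$, and so an element $h$ that permutes the eigenvectors cyclically. We get $h^{-1}g^{-1}hg\in\gen{\sigma_2}$. It follows that $g_i=\zeta_i^k\omega^{ji}$, up to a scalar, for some $k$ and $j\in\{0,\pm1\}$. If $j=0$, then $G=H_1=H_2$. Being generated by involutions, $\widehat G$ is then isomorphic to $\PSL(2,7)$. This is impossible, because the matrix $\sigma_2$ has order $21$.

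So $j=\pm1$. Put $\Lambda(r)=\sum_i\omega^{ji}\zeta_i^r$. Then $\Lambda(0)=0$ and $\Lambda(2r)=\omega^{-j}\Lambda(r)$. With $l=k+4$, the first equation of~\eqref{lin} is
\[\Lambda(l-2)-\omega\Lambda(l-1)+(\omega^2-1)\Lambda(l)+\omega\Lambda(l+1)-\omega^2\Lambda(l+2)=0.\]
It has the form $\alpha\Lambda(1)+\beta\Lambda(-1)=0$, where $\alpha,\beta$ are Eisenstein integers with $|\alpha|+|\beta|\leq4+\sqrt3$. They are not both zero. Indeed, if $l\not\equiv0\pmod7$, one of them is a single term, or the sum of a unit and a term of modulus $\sqrt3$. If $l\equiv0$, they are $\omega-\omega^{2-j}$ and $\omega^{-j}-\omega$.

Expansion shows that $\Lambda(1)\Lambda(-1)$ is a cubic Gauss sum modulo $7$, up to a root of unity, so it is nonzero in $K$. It also shows that
\[\Lambda(1)^2+\Lambda(-1)^2=(1+2\omega^{2j})\Lambda(1)\Lambda(-1).\]
Hence the Eisenstein integer $\alpha^2+\beta^2+(1+2\omega^{2j})\alpha\beta$ is divisible by the inert prime $p$. It is nonzero, since this quadratic form has discriminant $-7$. Its modulus is at most $(4+\sqrt3)^2<33$, a contradiction. Lemma~\ref{unitary}(3) completes the proof.
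\end{proof}

\subsection{Existence of $\zeta$}
We use a sieve of the kind introduced by Cohen and Huczynska~\cite{CH}.

\begin{lemma}\label{sieve}
Let $q\geq17$, let $R$ be a set of prime divisors of $n$, and put $W=2^{|R|}$ and $n'=n-(8W-3)\sqrt q-3$. An element $\zeta$ as in Proposition~\ref{conic} exists if $n'>0$ and
\begin{equation}\label{dagger}
n'-\sum_{\ell}\min\Big\{\frac{n'+8W(\ell-1)\sqrt q}{\ell},\ \frac{4n}{\ell}\Big\}>4W,
\end{equation}
where $\ell$ runs over the prime divisors of $n$ outside $R$.
\end{lemma}
\begin{proof}
Let $\eta$ be the quadratic character of $\FF_q$, and let $\cC^2$ be the subgroup of order $n$ of $\cC$. For $\zeta\in\cC^2$ put
\[\psi(\zeta)=(1+\eta(2-3w))(1-\eta(1-w)).\]
The generators of $\cC^2$ that do not have the required property contribute at most $4$ to $\sum\psi$, coming from $w=2/3$. So it suffices to show that the sum of $\psi$ over all generators exceeds $4$.

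Let $F\in\FF_q[X]$ be separable of degree $k\geq1$, with $F(\pm2)\neq0$. Weil's theorem~\cite{Weil} gives $|\sum_{\zeta\in\cC}\chi(\zeta)\eta(F(w))|\leq2k\sqrt q$ for every character $\chi$ of $\cC$. Indeed, for either torus, the summand is a tame character on the projective line, ramified at the $2k$ zeros of $F(w)$ and at no more than two other geometric points. Averaging over the two extensions to $\cC$, we obtain $|\sum_{\cC^2}\chi\psi|\leq8\sqrt q$ for each non-trivial character $\chi$ of $\cC^2$.

For the trivial character, substitute $w=m^2-2$ and sum over $m\in\FF_q$ with weight $\frac12(1\pm\eta(m^2-4))$. Besides the main term $n$, this leaves character sums of two quadratics, three quartics and one sextic. These are bounded by $1$, $2\sqrt q+1$ and $4\sqrt q+1$ respectively. Hence $\sum_{\cC^2}\psi\geq n-5\sqrt q-3$.

Let $\theta=\prod_{r\in R}(1-1/r)\geq1/W$. Let $B$ be the sum of $\psi$ over the elements that are not $r$-th powers in $\cC^2$ for any $r\in R$. Their indicator function is
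\[\theta\prod_{r\in R}\Big(1-\frac1{r-1}\sum_{\chi\text{ of order }r}\chi\Big),\]
so $B\geq\theta n'$. For $\ell\notin R$, the part of $B$ coming from $\ell$-th powers is at most $(B+8\theta W(\ell-1)\sqrt q)/\ell$, by the same expansion. It is also at most $4\theta n/\ell$. Subtract these parts, using for each $\ell$ the bound selected in~\eqref{dagger}. The coefficient of $B$ remains positive, so the sum over the generators exceeds $4W\theta\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank4} in case (a)]
Suppose first that $q>65000$. Choose $\cC$ so that $n$ is odd, and let $k$ be the number of prime divisors of $n$. If $R$ consists of all of them, then~\eqref{dagger} follows from
\[n>(8\cdot2^k-3)\sqrt q+4\cdot2^k+3.\]
This holds for $k\leq4$. It also holds for $k\geq7$, because then $n>296\cdot4^k$. For $k=5,6$, let $R$ consist of the least prime divisor. The other divisors are at least $5,7,11,13,17$. So~\eqref{dagger} follows from $n>127.1\sqrt q+20$ if $k=5$, and from $n>178\sqrt q+22$ if $k=6$. Both hold, the second because $n\geq255255$.

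Now let $11\leq q\leq65000$. Discard the primes covered by Propositions~\ref{val} and~\ref{klein}, among which is $11$. By the displayed inequality, discard also those $q>3450$ for which one of $(q\pm1)/2$ has at most two prime divisors, and those $q>15100$ for which one has at most three. For the rest we evaluate~\eqref{dagger}, a finite calculation that needs only the factorisations of $q\pm1$. It holds for some $\cC$ and $R$, unless $q$ is $125$, $1331$, or one of the primes in Table~\ref{tab}.

For those primes the table gives $m$ such that $w=m^2-2$ satisfies Proposition~\ref{conic}. To verify an entry, one checks that $8-3m^2$ is a nonzero square and that $3-m^2$ is a non-square. With $V_0=2$, $V_1=m$ and $V_{i+1}=mV_i-V_{i-1}$, one also checks that $V_n=\pm2$ and that $V_{n/\ell}\neq\pm2$ for each prime $\ell\mid n$. For $q=125$ take $n=62$ and $m$ a root of $X^3+2X^2+X+4$. For $q=1331$ take $n=666$ and $m$ a root of $X^3-2X+2$.
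\end{proof}

\begin{table}[ht]
\begin{tabular}{|rrr|rrr|rrr|rrr|}
\hline
$q$&$n$&$m$&$q$&$n$&$m$&$q$&$n$&$m$&$q$&$n$&$m$\\
\hline
17&8&5&191&95&3&617&309&3&2003&1002&5\\
23&11&4&197&99&4&653&327&6&2531&1265&4\\
53&27&6&233&116&8&659&329&4&2549&1274&13\\
71&35&15&281&141&4&701&351&8&2591&1295&13\\
107&53&12&317&159&4&743&372&5&2927&1464&3\\
113&57&14&431&215&10&1289&645&5&3011&1505&8\\
137&69&3&443&222&16&1409&705&4&3389&1695&5\\
149&75&9&557&279&4&1709&854&16&3761&1881&5\\
\hline
\end{tabular}
\caption{Parameters for the remaining primes.}\label{tab}
\end{table}

\section{Rank four from subfield subgroups}\label{ssub}

\subsection{Two subfields of coprime degrees}
Subfield subgroups are the candidates for $H_1$ and $H_2$ left open in~\cite{LMO}. We use them for two families of groups at once. Write $q=q_0^{d_1d_2}$, with $1<d_1<d_2$ odd and coprime, and put $q_i=q_0^{d_i}$. There are two cases.

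\smallskip
\noindent\textbf{Case U}, for $\PSU(3,q)$. Put $E=\FF_{q^2}$ and $E_i=\FF_{q_i^2}$ for $i=0,1,2$. Let $\tau$ be the trace of an element of $\SU(3,q_0)$ that generates its own centraliser, as follows. If $q_0>2$, it is a Singer element, of order $q_0^2-q_0+1$. If $q_0=2$, it is $\omega$ times an element of order $4$, so $\tau=\omega$. Neither $1$ nor $-1$ is an eigenvalue, so $\tau\notin\FF_q$ and $T\neq-2$. Let $x=2+\lambda+\lambda^{-1}$, with $\lambda$ primitive in $\FF_{q_1}$. Then $\FF_p(x)=\FF_{q_1}$.

\smallskip
\noindent\textbf{Case O}, for $\PSL(2,q)$. Here $q_0=p$ is odd. Put $E=\FF_q$, $E_i=\FF_{q_i}$ and $\tau=\tau'=3$. Let $x$ be the square of a generator of $\FF_{q_1}$ over $\FF_p$.

\begin{lemma}\label{findy}
There is a generator $y$ of $\FF_{q_2}$ over $\FF_{q_0}$ for which $P$ has two distinct roots in $\FF_q$. In Case O it can be taken to be a square.
\end{lemma}
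\begin{proof}
Let $x_i$ run over the $d_1$ conjugates of $x$ over $\FF_{q_0}$. These are also its conjugates over $\FF_{q_2}$. We define a double cover of the line over $\FF_{q_2}$.

In Case U with $p$ odd, take $Z^2=\prod_i\Delta(x_i,y)$. As a polynomial in $y$, $\Delta$ is quadratic. Its leading coefficient $x(x-4)$ is a square, and its constant term $(\tau-\tau')^2$ is a non-square. The same is true of the product, which is therefore not a constant times a square.

In Case U with $p=2$, take
\[Z^2+Z=\sum_i\frac{N+x_iy(x_i+y+1)}{(T+x_iy)^2}.\]
The cover is inert at $y=0$, because $\tau\notin\FF_q$. It splits at $y=\infty$, because $\lambda\in\FF_q$.

In Case O we have $\Delta=xy((x-4)(y-4)-16)$. Put $y=Y^2$ and take $Z^2=\prod_i((x_i-4)(Y^2-4)-16)$. This polynomial is separable.

In each case the smooth model is absolutely irreducible of genus at most $d_1-1$. It thus has at least $q_2+1-2(d_1-1)\sqrt{q_2}$ rational points. A generator of $\FF_{q_2}$ over $\FF_{q_0}$ has degree $d_2>2$ over $\FF_{q_1}$, so it gives $\Delta\neq0$. By taking norms, or traces, a rational point above it means that $P$ splits over $\FF_q$. In Case O, $Y^2$ is a generator if $Y$ is, since $d_2$ is odd.

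If no generator is suitable, there are at most $2+2k$ points, where $k$ is the number of non-generators. If $q_2=32$, then $k=2$ and there are more than $10$ points. Otherwise $q_2\geq128$, $k\leq2q_2^{1/3}$ and $2(d_1-1)\leq\frac34\sqrt{q_2}$. There are then more than $q_2/4>2+2k$ points. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank4} in case (b) and of Theorem~\ref{psl2}]
Choose $y$ as in Lemma~\ref{findy}. Then $x$ and $y$ lie outside $\FF_{q_0}$ and together generate $\FF_q$. In Case U, Lemma~\ref{unitary} gives a triple with $H_1$ and $H_2$ primitive, and $G$ is not in Lemma~\ref{list}(3).

In Case O, take the symmetric Cartan matrix with $A_{23}=\sqrt x$, $A_{12}=\sqrt y$ and $A_{13}=(3+u)/\sqrt{xy}$. Its determinant is $8$, so $\widehat G\leq\SO(3,q)\cong\PGL(2,q)$. Each $\tr\sigma_i+1$ is a nonzero square, so $G\leq\PSL(2,q)$. The element $\sigma_2$ is unipotent, while $\sigma_1$ and $\sigma_3$ are not involutions. Hence neither $H_1$ nor $H_2$ lies in a Borel subgroup. Dickson's list gives $H_i\cong\PSL(2,q_i)$ and $G=\PSL(2,q)$. No automorphism gives the mirror image, by the argument of Lemma~\ref{unitary}(3).

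In both cases it remains to prove that $H_1\cap H_2=\gen{\sigma_2}$. Let $\phi_i$ be the automorphism $k\mapsto k^{|E_i|}$ of $E$, for $i=1,2$. By Lemma~\ref{pair} there are $\phi_i$-semilinear bijections $\Phi_i$ of $E^3$ commuting with $\widehat H_i$, with $\Phi_1v_1=v_1$ and $\Phi_2v_3=v_3$. Their commutator $\gamma$ is linear and lies in the centraliser $\cA=E[\sigma_2]$ of $\sigma_2$. Put $\cA_0=E_0[\sigma_2]$. By the choice of $\tau$, the elements of $\cA_0$ in $\widehat G$ are the powers of $\sigma_2$.

An element of $H_1\cap H_2$ has a lift $h\in\widehat G$ commuting with $\Phi_1$ and $\Phi_2$, since in Case U the third roots of unity lie in $E_0$. The centraliser $\mathcal B$ of $h$ in $\cA$ contains $\gamma$ and is stable under both $\Phi_i$. As the $\phi_i$ generate $\mathrm{Gal}(E/E_0)$, it is spanned by a subalgebra of $\cA_0$. If $\mathcal B=\cA$, then $h\in\cA$, hence $h\in\cA_0$, and we are done.

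\smallskip
\emph{Step 1: $\gamma$ is not scalar.} Suppose that it is. Then the automorphisms $F_i$ of $\mathrm{GL}(3,E)$ induced by the $\Phi_i$ commute. They have odd order, as $\Phi_1^{d_2}$ and $\Phi_2^{d_1}$ are scalars by Schur's lemma. Put $k=aF_2(a)$ and $k'=bF_1(b)$.

Both $a$ and $F_2(a)$ invert $\sigma_3$, which has distinct eigenvalues. So $k$ commutes with $\sigma_3$, is inverted by $a$ and $c$, and has eigenvalues $1,\mu,\mu^{-1}$ for some $\mu$. If $\mu=\pm1$, then $F_2$ fixes $k$, so $F_2^2(a)=a$. Then $F_2(a)=a$ and $x\in E_2$, which is false. So $k$ has distinct eigenvalues. Likewise $k'$ has distinct eigenvalues and commutes with $\sigma_1$.

Now $F_1(k)=k$, and $F_1(c)=ck'$ because $c=a\sigma_2^{-1}b$. So both $c$ and $ck'$ invert $k$, and $k'$ commutes with $k$. It follows that $\sigma_1$ and $\sigma_3$ commute. Then $\widehat G=\gen{\sigma_1,\sigma_3,c}$ has an abelian subgroup of index at most two, contrary to irreducibility.

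\smallskip
\emph{Step 2: the case $q_0>2$.} In Case U, $\cA_0$ is a cubic field extension of $E_0$, so Step~1 gives $\mathcal B=\cA$. In Case O, each $\Phi_i$ preserves the unique conic of $H_i$. So $\gamma$ is a multiple of a non-trivial element of $\SO(3,q)$ centralising $\sigma_2$. Such an element is regular unipotent and generates $\cA$.

\smallskip
\emph{Step 3: the case $q_0=2$.} For a unit $k=k_0+k_1(\sigma_2+\omega)+k_2(\sigma_2+\omega)^2$ of $\cA$, put $D(k)=k_1/k_0$. Then $D$ is a homomorphism to $(E,+)$, and $k$ generates $\cA$ if $D(k)\neq0$. From $v_1=gv_3$ we obtain
\[\gamma^{\pm1}=\frac{g\,\phi_1\phi_2(g)}{\phi_1(g)\,\phi_2(g)},\]
where the $\phi_i$ act on coefficients. So $D(\gamma)=(\phi_1+1)(\phi_2+1)D(g)$. Since $E=E_1\otimes_{\FF_4}E_2$, this vanishes only if $D(g)\in E_1+E_2$.

By~\eqref{star}, $g$ is proportional to $(s+(s+xy)\sigma_2)/(\sigma_2^2+y\sigma_2+1)$. Hence $D(g)\equiv\omega^2\varepsilon\pmod{E_2}$, where $\varepsilon=\omega xy/(\omega s+xy)$. The identity $st=xyz$ reads $s^2+s=xy(s+\omega+x+y)$. With $X=1/(1+x)$ and $Y=1/(1+y)$, it becomes
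\[\varepsilon^2+(1+X+Y)\varepsilon+(1+X)(1+Y)=0.\]
Suppose that $\varepsilon=\varepsilon_1+\varepsilon_2$ with $\varepsilon_i\in E_i$. In $(E_1/\FF_4)\otimes(E_2/\FF_4)$ we get $X\otimes\varepsilon_2+\varepsilon_1\otimes Y+X\otimes Y=0$. So $\varepsilon=\alpha X+(\alpha+1)Y+\beta$ with $\alpha,\beta\in\FF_4$. Substituting,
\[(\alpha^2+\alpha)(X^2+Y^2)+(\alpha+\beta+1)X+(\alpha+\beta)Y\in\FF_4.\]
This is impossible, as $1,X,X^2,Y,Y^2$ are linearly independent over $\FF_4$. Thus $D(\gamma)\neq0$ and $\mathcal B=\cA$.
\end{proof}

\subsection{A cubic extension in characteristic two}
The last family uses $\PGU(3,q_1)\leq\PSU(3,q_1^3)$.

\begin{proof}[Proof of Theorem~\ref{rank4} in case (c)]
Write $q=q_1^3$, so that $q_1\geq8$. Let $\beta$ have order $q_1+1$, and let $\mu^3=\beta^{-1}$. Then $\mu^{q+1}=1$ and $\mu\notin\FF_{q_1^2}$. Let $\zeta$ be a primitive element of $\FF_{q_1}$, to be chosen, and put $w=\zeta+\zeta^{-1}$ and $B=\beta+\beta^{-1}$. Take $x=y=1$ and $\tau=\mu(w+\beta)$. The eigenvalues of $\sigma_2$ will be $\mu\zeta,\mu\zeta^{-1},\mu\beta$.

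We have $N+1=w(w+B)\neq0$. The conjugates of $T$ over $\FF_{q_1}$ are the elements $\omega^i\tau+\omega^{-i}\tau'$, so $T\notin\FF_{q_1}$. Thus $\FF_2(T)=\FF_q$, and $T\neq0,1$. The minimal polynomial of $T$ over $\FF_{q_1}$ is $X^3+NX+Bw^3+Bw+B^2$. Now $P(U)=U^2+(T+1)U+N+1$. It splits over $\FF_q$ exactly when the element
\[Q(w)=\mathrm{Tr}_{\FF_q/\FF_{q_1}}\frac{N+1}{(T+1)^2}=\frac{w^3(w+B)^3}{(Bw^3+w^2+B^2)^2}\]
of $\FF_{q_1}$ has absolute trace $0$.

If $q_1=8$, then $B^3+B+1=0$, and $w=B^2+1$ arises from an element $\zeta$ of order $7$. It gives $Q(w)=B$, which has trace $0$.

If $q_1\geq512$, consider the double cover $Z^2+Z=Q(\zeta+\zeta^{-1})$ of the $\zeta$-line. It splits at $1$ and is inert at $0$ and $\infty$. The right-hand side has at most six poles, of order at most two, none of them rational. So the cover is absolutely irreducible of genus at most $5$. At least $(q_1+1)/2-5\sqrt{q_1}$ elements $\zeta\in\FF_{q_1}^*$ therefore give trace $0$. For $q_1=512$ this exceeds $79$, the number of non-primitive elements.

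For $q_1\geq2^{27}$, the proportion of non-primitive elements is at most $\sum_{\ell\mid q_1-1}1/\ell$. Apart from $7$ and $73$, the order of $2$ modulo such a prime $\ell$ is $3^i$ for some $i\geq3$. For each $i$ there are at most $3^i$ of these primes, all congruent to $1$ modulo $2\cdot3^i$. The proportion is thus at most
\[\frac17+\frac1{73}+\sum_{i\geq3}\frac{1+i\log3}{2\cdot3^i}<0.3.\]
So a suitable primitive $\zeta$ always exists. Lemma~\ref{unitary} gives a triple with $H_1$ and $H_2$ primitive.

Put $\sigma_0=\mu^{-1}\sigma_2$, and let $\phi(k)=k^{q_1^2}$. By Lemma~\ref{pair} there are $\phi$-semilinear maps $\Phi_1$ and $\Phi_2$, fixing $v_1$ and $v_3$ and commuting with $\gen{a,\sigma_0}$ and $\gen{b,\sigma_0}$ respectively. Both preserve the Hermitian form up to a scalar and $\phi$. The linear map $\gamma=\Phi_1\Phi_2^{-1}$ is diagonal in an eigenbasis of $\sigma_0$, with entries $\gamma_i=g_i/\phi(g_i)$.

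In characteristic two we have $\sum_i\lambda_i\delta_i^2=(T+1)(N+1)$, $\mu w\,\delta_1\delta_2=\nu_1\nu_2(N+1)$ and $\nu_1\nu_2=w^2+T+1$. So~\eqref{cos} becomes
\[(w^2+T+1)(\rho+\rho^{-1})=w(T+1).\]
Since $w\neq0$ and $T\notin\FF_{q_1^2}$, it follows that $\rho\notin\FF_{q_1^2}$. Hence $\gamma_1\neq\gamma_2$. The first two eigenvectors form a hyperbolic pair, so $\gamma_1\gamma_2^q=\gamma_3^{q+1}$. The three $\gamma_i$ are therefore distinct.

An element $h\in H_1\cap H_2$ commutes projectively with $\gamma$. So it fixes the three eigenvectors or permutes them cyclically. The latter is impossible, as exactly two of them are isotropic. Thus $h=\diag(k,k^{-q},1)$ with $\phi(k)=k$. These elements form a cyclic group of order $q_1^2-1$, generated by $\sigma_2$. Lemma~\ref{unitary}(3) completes the proof.
\end{proof}

\section{Chiral polytopes of rank five}\label{srank5}

We use Scott's inequality~\cite{Sco}. If $\Gamma=\gen{g_1,\dots,g_k}$ with $g_1\cdots g_k=1$, and $W$ is a finite-dimensional $\Gamma$-module, then
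\[\sum_i\codim W^{g_i}\geq\codim W^\Gamma+\codim(W^*)^\Gamma.\]
Its application to generating involutions with product $1$ is standard. It shows that the shape of $\sigma_1$ and $\sigma_4$ chosen in~\cite{LV} is forced.

\begin{proof}[Proof of Theorem~\ref{rank5}]
Existence for primes $p\equiv1\pmod6$ is~\cite[Theorem 1.2]{LV}, together with duality. Conversely, let $(\sigma_1,\dots,\sigma_4)$ give a chiral polytope for $G$. Consider the involutions
\[a=\sigma_1\sigma_2,\quad b=\sigma_2\sigma_3,\quad c=\sigma_1\sigma_2\sigma_3,\quad a'=\sigma_3\sigma_4,\quad b'=\sigma_2\sigma_3\sigma_4,\quad e=aa',\]
lifted to $\SL(3,K)$. In $G$ we have $\sigma_1=eb'=cb$ and $\sigma_4=ce$. So $b'aa'cb$ is a scalar, and its five factors generate $\SL(3,q)$ or $\SU(3,q)$.

This scalar is not $1$. Otherwise Scott's inequality would give $5\geq6$ on the natural module if $p=2$, and $10\geq12$ on its symmetric square if $p$ is odd. So $p\neq3$. Applying inverse transposition if necessary, we may assume that the scalar is $\omega$.

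Put $S_1=eb'$ and $S_4=ce$. Then $cb=\omega S_1$. Since $c$ inverts $cb$ and $e$ inverts $S_1$, we get $S_1S_4=\omega S_4S_1$. As $S_1$ has the eigenvalue $1$, there is a basis $(w_i)_{i\in\mathbb Z/3}$ with
\[S_1w_i=\omega^iw_i,\qquad S_4w_i=w_{i+1},\qquad ew_i=-w_{-i}.\]
The involution $a$ commutes with $e$ and differs from it, so
\[a=-1+\begin{pmatrix}\alpha&\beta&\beta\\\gamma&\delta&\delta\\\gamma&\delta&\delta\end{pmatrix},\qquad\alpha+2\delta=2,\quad\alpha\delta=\beta\gamma.\]
The mirror image inverts $S_1$ and fixes $S_4$, $e$ and $a$. Up to inverse transposition, it thus exchanges $\beta$ and $\gamma$.

The lifts $S_1^{-1}a=b'a'$ and $ac$ of $\sigma_2$ and $\sigma_3$ are products of two involutions. Let $\theta_2$ and $\theta_3$ be their traces; duality exchanges them. The triple $(a,b,c)$ generates the proper subgroup $H=\gen{\sigma_1,\sigma_2,\sigma_3}$. Its invariants are $x=1$, $\tau=\omega^2\theta_2$, $\tau'=\omega\theta_2$ and $y=\theta_3+1$, and
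\begin{equation}\label{five}
\theta_2=2-3\delta,\qquad y=2-\delta-\beta-\gamma,\qquad z=2-\delta-\omega\beta-\omega^2\gamma.
\end{equation}

We claim that $\theta_2\in\{0,2\}$. Suppose not. Then $\det A=2-\theta_2\neq0$ and $\tau\neq\tau'$. So $H$ is irreducible and, being generated by involutions, preserves no conic. By Lemma~\ref{list}, it is imprimitive, or one of $\PSL(2,7)$, $\Alt(6)$, $\Alt(7)$, or a conjugate of $\PSL(3,q_1)$ or $\PSU(3,q_1)$.

If $H\cong\PSL(3,q_1)$, then $\omega=\tau/\tau'$, $\theta_2$, $y$ and $z$ lie in $\FF_{q_1}$. By~\eqref{five}, $G\leq\PSL(3,q_1)$. If $H\cong\PSU(3,q_1)$, then $\omega^{q_1}=\omega^2$ and $\theta_2,y,z\in\FF_{q_1}$. By~\eqref{five}, $a$ is Hermitian, and $G\leq\PSU(3,q_1)$. Both contradict $H\neq G$.

In the remaining cases $\sigma_2$ has order $2$, $4$ or $5$. Indeed, suppose that $H$ is imprimitive. Then $\sigma_2$ does not induce a $3$-cycle, as $\tau\neq0$. At least two of $a,b,c$ induce distinct transpositions, so $\sigma_2$ induces a transposition. Hence $\theta_2^2=N=1$ and $\sigma_2^4=1$. In the three small groups, orders $3$ and $6$ give $\theta_2=0$ and $2$. Order $7$ is incompatible with eigenvalues of the form $1,\lambda,\lambda^{-1}$.

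If $\sigma_2$ has order $2$, then $\gen{\sigma_1}$ is normalised by $a$, $e$ and $\sigma_4$, contradicting the simplicity of $G$. Otherwise $M=\gen{\sigma_1,a}$ is the rotation group of the octahedron or the icosahedron. These solids are centrally symmetric, so an involution $e'\in M$ inverts $\sigma_1$ and centralises $a$, just as $e$ does. Then $ee'$ centralises $M$ and has order at most two. For $p$ odd, the centraliser of an involution in $\PGL(3,K)$ is $\mathrm{GL}(2,K)$, which contains no $\Alt(4)$. For $p=2$, no involution centralises $\sigma_1$. Hence $e=e'\in H$ and $\sigma_4=ce\in H$, a contradiction. This proves the claim, and dually $\theta_3\in\{0,2\}$.

If $\theta_2=\theta_3=0$, the type is $\{3,3,3,3\}$ and $G$ is a quotient of $\Alt(6)$, which is impossible. So $p\geq5$, and by duality we may assume that $\theta_2=2$. Then $\delta=0$, $\alpha=2$ and $\{\beta,\gamma\}=\{0,1-\theta_3\}$. Thus $a$ has entries in $\FF_p$.

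If $p\equiv5\pmod6$, the $p$-th power map inverts $S_1$ and fixes $S_4$, $e$ and $a$, so the polytope is not chiral. Therefore $p\equiv1\pmod6$ and $G\leq\PSL(3,p)$, whence $G=\PSL(3,p)$. Finally, $\theta_3$ determines the polytope up to mirror image. The values $\theta_3=2$ and $\theta_3=0$ give the types $\{3,6,6,3\}$ and $\{3,6,3,3\}$, and the third type is dual to the second.
\end{proof}

\section{Conclusion and open problems}\label{conclusion}

The possible ranks of chiral polytopes are now known for all three infinite families of simple groups that have no chiral polyhedra. In rank five we also know the polytopes themselves. In rank four we have determined existence only, and it would be interesting to enumerate the polytopes for $\PSL(3,q)$ and $\PSU(3,q)$. The polynomial $P$ and formula~\eqref{cos} give a starting point.

Another problem is to treat the almost simple groups with these socles, beginning with $\PGL(3,q)$ and $\PGU(3,q)$. In rank at least four the distinguished generators are products of involutions, so $G$ is generated by involutions. This rules out $\PGL(3,q)$ and $\PGU(3,q)$ whenever they differ from their socles. The remaining interest therefore lies in extensions by field and graph automorphisms.

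\end{document}
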